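\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Claim}[Thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[Thm]{Definition}
\newtheorem{ntt}{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Canonical torus actions: a short proof]
{A short proof of the Namikawa--Odaka theorem on canonical torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Namikawa and Odaka proved that every singularity of a smoothable
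polarized symplectic variety is analytically isomorphic to the vertex of
a canonical hyperK\"ahler cone. We give a short proof of their theorem.
Like theirs, it starts from the Donaldson--Sun theory. It replaces
Poisson deformation theory, Diophantine approximation and the comparison
with ambient metrics by two elementary arguments: a count of orbit
dimensions, and the diagonalization of a vector field. Both rest on the
fact that the Poisson derivations of a symplectic cone are Hamiltonian.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and the main result}
All varieties are defined over $\C$. A normal variety $V$ is
\emph{symplectic} \cite{Bea00} if its smooth locus $V^{\sm}$ carries an
algebraic symplectic form which extends regularly to every resolution.
An effective action of a torus $T$ on an affine variety is \emph{good} if
some fixed point $0$ lies in the closure of every orbit. An affine
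symplectic variety with a good action for which the form is homogeneous
is called \emph{conical}.

Kaledin \cite{Kal06,Kal09} conjectured that every symplectic singularity
is locally conical. The purpose of this paper is to give a short proof of
the following theorem of Namikawa and Odaka.

\begin{Thm}[{\cite[Theorem 1.1]{NO}}]\label{main}
For a polarized projective symplectic variety $(\bar X,L)$ of dimension
$n>0$, the following conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\bar X$ has a projective symplectic resolution;
\item $(\bar X,L)$ has a polarized smoothing.
\end{enumerate}
Assume that they hold. Let $x\in\bar X$, and let $0\in C$ be the metric
tangent cone at $x$ of the singular Ricci-flat K\"ahler metric in
$2\pi c_1(L)$. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $C$ is a conical symplectic variety for a torus $T\simeq(\G_m)^r$
with $r\ge1$, and the analytic germs $(\bar X,x)$ and $(C,0)$ are
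isomorphic.
\item The cone metric is hyperK\"ahler on $C^{\sm}$. Its dilations are
given by the $T$-action through an embedding of Lie groups
$\R_{>0}\hookrightarrow T(\C)$.
\item The variety $C$, together with the actions of $T$ and $\R_{>0}$,
is canonical: up to isomorphism, it depends only on the analytic germ
$(\bar X,x)$.
\end{enumerate}
\end{Thm}

Donaldson and Sun \cite{DS2} reach $C$ from a neighborhood $X$ of $x$ by
two degenerations $X\rightsquigarrow W\rightsquigarrow C$. The proof in
\cite{NO} turns both into Poisson deformations, and trivializes them by
means of the universal Poisson deformation of \cite{Nam11}. To carry the
symplectic form along, it compares the metric with ambient cone metrics,
takes Diophantine approximations of the Reeb vector, and flattens a
family over a multigraded Hilbert scheme.

Two recent papers remove the global hypothesis. Xu and Zhuang
\cite{XZ26} identify the germs of $X$ and $W$ for every symplectic
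singularity. They use the stable degeneration theorem, a semistability
theorem of Guenancia, and a deformation-theoretic rigidity theorem.
Odaka \cite{Od26} then proves $W\simeq C$ in the same generality. He uses
the existence of Ricci-flat cone metrics, a Bochner principle on singular
cones, a product decomposition of a finite cover, and Poisson cohomology.

We keep the hypothesis of Theorem \ref{main}, and do not reprove these
more general results. In return, (a) and (b) need none of the tools
listed in the last two paragraphs beyond \cite{DS2}. Part (c) comes, as
in \cite{NO}, from the known characterization of $C$ by volume
minimization.

\subsection{Outline of the proof}
Let $R$ be the analytic local ring at $x$, filtered by the order of
vanishing measured with the metric. Let $A$ be the associated graded
ring, so that $W=\Spec A$, and let $B$ be the coordinate ring of $C$.
Since the symplectic form is parallel, $A$ and $B$ are graded Poisson
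algebras with brackets of degree $-2$, and $C$ is symplectic. In suitable
bases, the structure constants of $A$ converge to those of $B$.

The key fact is that a Poisson derivation of $B$ of degree $\delta$ has
the form $\{h,\cdot\}$ with $h\in B_{\delta+2}$. We use it twice.

First, it shows that the group of graded Poisson automorphisms of $B$ has
dimension $\dim B_2$. The corresponding group for $A$ has dimension at
least $\dim A_2=\dim B_2$. But the dimension of the stabilizer increases
strictly on the boundary of an orbit. Hence $A\simeq B$.

Second, the symplectic form is exact near $x$, so some vector field $Z$
rescales it with weight $2$. If $Z$ lowers the filtration, its leading
term is a Poisson derivation of $A\simeq B$, which we remove by
subtracting a Hamiltonian vector field. After finitely many such
corrections, $Z$ induces the Euler derivation of $A$. Its eigenspaces
then split the filtration of the completion $\widehat R$, and
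$\widehat R\simeq\widehat B$.

\subsection{Relation to earlier arguments}
The plan of applying \cite{DS2} to this problem, and the construction of
the limit symplectic form on $C$, are due to \cite{NO}.
Theorem \ref{XW} is a filtered form of the rigidity theorem of
\cite[\S3]{NO} and \cite[Theorem 4.1]{XZ26}. Proposition \ref{rigid} is a
sequential form of Namikawa's rigidity theorem \cite[\S3]{Nam16}. Our
contribution is the elementary proofs of these two statements, and the
observation that their hypotheses follow directly from the estimates of
\cite{DS2}.

The local exactness of the symplectic form, and its use to produce a
dilating vector field, go back to Kaledin \cite{Kal06}. Obtaining a
grading from a vector field is the classical method of Poincar\'e and
Dulac, used for singularities by Saito \cite{Sai}. That Poisson
derivations of conical symplectic varieties are Hamiltonian is also known
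(see \cite[\S2.4]{ES}). We include proofs of what we need from these
sources.

\subsection{Organization of this paper}
Section \ref{sec:DS} states the results that we quote on the metric and
its tangent cone, and derives a lemma on limits of leading terms.
Section \ref{sec:P} is independent of the metric, and treats Poisson
derivations and the orbit count. Section \ref{sec:XW} compares $X$ with
$W$ under the assumption that $W$ is symplectic. Section \ref{sec:WC}
proves $W=C$, which also verifies that assumption. Section \ref{sec:end}
proves the equivalence of (i) and (ii) and completes the proof.

\section{Review of the Donaldson--Sun theory}\label{sec:DS}

In Sections \ref{sec:DS}, \ref{sec:XW} and \ref{sec:WC}, the pair
$(\bar X,L)$ satisfies condition (ii) of Theorem \ref{main}. We write
$\sigma$ for its symplectic form, and fix $x\in\bar X$ with an affine
neighborhood $X$.

\subsection{The metric and its tangent cone}
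The variety $\bar X$ has rational Gorenstein singularities \cite{Bea00}
and trivial canonical bundle. The number $h^n(\OO)$ is therefore constant
in the smoothing \cite{DJ}, so the relative canonical bundle is trivial
after shrinking the base. Let $g$ be the singular Ricci-flat K\"ahler
metric on $\bar X$ in the class $2\pi c_1(L)$ \cite{EGZ}.

\begin{Thm}\label{metric}
\leavevmode
\begin{enumerate}
\item \textup{(\cite{RZ,DS1}; see \cite[Lemma 2.2]{Zha} and \cite{DG})}
The variety $\bar X$ with the metric $g$ is the non-collapsed polarized
Gromov--Hausdorff limit of the Ricci-flat smooth fibers of the smoothing.
\item \textup{(\cite[Theorem A]{GGK})} Every holomorphic tensor on
$\bar X^{\sm}$, in particular $\sigma$, is parallel for $g$.
\end{enumerate}
\end{Thm}

By (1), the results of \cite{DS2} apply at $x$.

\begin{ntt}
Let $(R,\mm)$ be the ring of germs of holomorphic functions at $x$. Put
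$\rho_i=2^{-i/2}$, and let $U_i$ be the metric ball of radius $\rho_i$
about $x$. For a holomorphic function $f$ on $U_i$, put
\[
\|f\|_i^2=\rho_i^{-2n}\int_{U_i}|f|^2\,d\mathrm{vol}_g .
\]
\end{ntt}

\begin{Thm}[Donaldson--Sun \cite{DS2}]\label{DS}
\leavevmode
\begin{enumerate}
\item\label{DScone}
\textup{(Theorems 1.1--1.3, Proposition 2.14, \S2.3)}
The pointed spaces $(\bar X,\rho_i^{-2}g,x)$ converge to a metric cone
$(C,g_C,0)$, which is a normal affine variety of dimension $n$. The
metrics and complex structures converge smoothly on compact subsets of
$C^{\sm}$. The coordinate ring of $C$ is
$B=\bigoplus_{\lambda}B_\lambda$, where $B_\lambda$ is the
finite-dimensional space of holomorphic functions which are homogeneous
of degree $\lambda$ under dilation. The set
$S=\{\lambda\mid B_\lambda\ne0\}$ is closed and discrete in $\R_{\ge0}$,
and $B_0=\C$.

\item\label{DSest}
\textup{(Proposition 2.11, and volume comparison)}
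There is a constant $K$ such that, for all $i$ and all holomorphic $f$ on
$U_i$,
\[
\sup_{U_{i+1}}\bigl(|f|+\rho_i|df|_g\bigr)\le K\|f\|_i
\le K^2\sup_{U_i}|f| .
\]

\item\label{DSthree}
\textup{(Proposition 3.7)}
For each positive $d\notin S$ there is $i_0$ with the following property.
If $i\ge i_0$, and $f\neq0$ is holomorphic on $U_i$ with
$\|f\|_{i+1}\ge2^{-d/2}\|f\|_i$, then
$\|f\|_{j+1}\ge2^{-d/2}\|f\|_j$ for all $j\ge i$.

\item\label{DSval}
\textup{(\S3.2, in particular (3.1))}
For $f\in R$, the limit
\[
v(f)=\lim_{i\to\infty}\frac{\log\sup_{U_i}|f|}{\log\rho_i}
\]
exists and belongs to $S\cup\{\infty\}$. For $\lambda\in\R$, put
$F^\lambda=\{v\ge\lambda\}$ and $F^{>\lambda}=\{v>\lambda\}$.

\item\label{DSbases}
\textup{(Proposition 3.14, with the adapted bases of \S3.2)}
For $\lambda\in S$ there is a decomposition
$F^\lambda=J_\lambda\oplus F^{>\lambda}$ with
$\dim J_\lambda=\dim B_\lambda$. For each large $i$ there is a basis of
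$J_\lambda$, consisting of functions with $\|\cdot\|_i=1$, such that
every subsequence of these bases has a further subsequence converging to
a basis of $B_\lambda$.
\end{enumerate}
\end{Thm}

The $F^\lambda$ are ideals, and $F^\lambda F^\mu\subset F^{\lambda+\mu}$.
We put
\[
A_\lambda=F^\lambda/F^{>\lambda},\qquad
A=\bigoplus_{\lambda\in S}A_\lambda,\qquad W=\Spec A .
\]

\subsection{Limits of leading terms}

\begin{ntt}\label{conv}
A sequence $(f_i)$ in $R$ is \emph{bounded} if, for some fixed $a\ge0$,
the $f_i$ with $i$ large are holomorphic and uniformly bounded on
$U_{i+a}$. By Theorem \ref{DS}\eqref{DSest}, a subsequence then converges
uniformly, on a ball about the vertex of $C$, to a holomorphic function
$f$. The convergence is smooth on the smooth locus. We write $f_i\to f$
when $(f_i)$ is bounded and converges to $f$ in this sense.

From now on $i$ runs through a subsequence along which the bases of
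Theorem \ref{DS}\eqref{DSbases} converge for every $\lambda\in S$. The
balls $U_j$ keep their original numbering. Let
$s_i\colon B_\lambda\to J_\lambda$ be the linear isomorphism taking the
limit basis to the $i$-th basis. Thus $s_i(b_i)\to b$ whenever $b_i$
tends to $b$ in $B_\lambda$.
\end{ntt}

The next lemma says that taking the part of degree $\lambda$ commutes
with these limits. Arguments of this kind appear in \cite[\S3.3]{DS2} and
\cite[\S12.2]{HF}.

\begin{Lem}\label{leading}
Let $\lambda\in S$, and let $f_i\in F^\lambda$ satisfy
$f_i\to f\in B_\lambda$. Write $f_i=s_i(b_i)+e_i$ with $b_i\in B_\lambda$
and $e_i\in F^{>\lambda}$. Then $b_i$ tends to $f$ in $B_\lambda$.
\end{Lem}

\begin{proof}
We first show:
\begin{equation}\label{vanish}
\text{if } u_i\in F^{>\lambda}\text{ and }u_i\to u\in B_\lambda,
\text{ then }u=0 .
\end{equation}
Choose $d>\lambda$ with $(\lambda,d]\cap S=\emptyset$, so that
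$v(u_i)>d$. Let $a$ be as in Notation \ref{conv}. For $i$ large and all
$j\ge i+a$ we have $\|u_i\|_{j+1}\le2^{-d/2}\|u_i\|_j$. Otherwise
Theorem \ref{DS}\eqref{DSthree} would give $\|u_i\|_k\ge c\rho_k^d$ for
some $c>0$ and all large $k$, and hence $v(u_i)\le d$.
Theorem \ref{DS}\eqref{DSest} now gives
\[
\sup_{U_{i+a+k+1}}|u_i|\le K'\rho_k^{\,d}\qquad(k\ge0),
\]
with $K'$ independent of $i$ and $k$. In the limit, $|u|=O(\rho^d)$ near
the vertex, where $\rho$ is the distance to $0$. As $u$ is homogeneous of
degree $\lambda<d$, it is zero.

Fix a norm on $B_\lambda$ and put $c_i=\max(1,|b_i|)$. Every subsequence
has a further subsequence along which $b_i/c_i$ tends to some $b$ and
$1/c_i$ tends to some $t$. Then $e_i/c_i\to tf-b$, so $b=tf$ by
\eqref{vanish}. If $t=0$, then $|b|=1$, a contradiction. Hence $t>0$, and
$b_i$ tends to $b/t=f$ along this subsequence. The lemma follows.
\end{proof}

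\subsection{The algebro-geometric characterization}
The following facts on Li's normalized volume \cite{Li} are used only for
Theorem \ref{main}(c).

\begin{Thm}\label{canon}
\leavevmode
\begin{enumerate}
\item \textup{(\cite[Theorem 1.3, \S5]{LX}, \cite{LWX})} On a klt cone
with a weak Ricci-flat K\"ahler cone metric, such as $C$, the valuation
which assigns to a function the lowest degree occurring in it minimizes
the normalized volume at the vertex. Its log discrepancy equals the
dimension of the cone.
\item \textup{(\cite{XZ21})} On any klt singularity, the minimizer of the
normalized volume is unique up to scaling.
\end{enumerate}
\end{Thm}

Recall that valuations of finite log discrepancy centered at a closed
point correspond to such valuations of the completed local ring, with the
same volume, log discrepancy and associated graded ring
(cf.\ \cite[\S5]{JM}). The minimizer therefore depends only on the
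completed local ring.

\section{Poisson derivations and rigidity of cones}\label{sec:P}

\subsection{A Poincar\'e lemma}
We use two standard properties of a variety $V$ with canonical
singularities and a resolution $\pi\colon Y\to V$. The singularities are
rational, so $R^q\pi_*\OO_Y=0$ for $q>0$. Every algebraic differential
form on $V^{\sm}$ extends regularly to $Y$ \cite[Theorem 1.4]{GKKP}.

For the next lemma, see \cite{GKP} when $p=1$, and \cite{Kal06} for
symplectic forms. The exact complex in the proof is familiar from
\cite{Fri}.

\begin{Lem}\label{poincare}
Let $V$ have canonical singularities, and let $\alpha$ be a closed
algebraic $p$-form on $V^{\sm}$, where $p\in\{1,2\}$. Then every $y\in V$
has an analytic neighborhood $U$ such that $\alpha$ has a holomorphic
primitive on $U\cap V^{\sm}$.
\end{Lem}

\begin{proof}
We may assume that $y$ is singular. Take a projective resolution
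$\pi\colon Y\to V$, isomorphic over $V^{\sm}$, such that the reduced
fiber $\Sigma=\pi^{-1}(y)$ is a simple normal crossing divisor. Extend
$\alpha$ to $Y$. As $\pi$ is proper, it suffices to find a primitive near
$\Sigma$.

The form $\bar\alpha$ is $\bar\partial$-closed of type $(0,p)$. Since
$R^p\pi_*\OO_Y=0$, it is $\bar\partial$-exact near $\Sigma$. Its pullback
to a component of $\Sigma$ is thus both harmonic and
$\bar\partial$-exact, hence zero.

Consider the sheaf on $\Sigma$ of germs of holomorphic $q$-forms on $Y$.
Let $\mathcal K^q$ be the subsheaf of germs whose pullback to every
component of $\Sigma$ vanishes. We have just seen that $\alpha$ is a
section of $\mathcal K^p$. In suitable coordinates centered at any of its
points, $\Sigma$ is a union of coordinate hyperplanes. The radial
homotopy preserves these hyperplanes, so the complex
\[
0\to\mathcal K^0\xrightarrow{d}\mathcal K^1\xrightarrow{d}
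\mathcal K^2\xrightarrow{d}\cdots
\]
is exact. If $p=1$, the local primitives of $\alpha$ in $\mathcal K^0$
are unique, so they glue.

If $p=2$, choose local primitives $\beta_a$ in $\mathcal K^1$. Then
$\beta_a-\beta_b=dh_{ab}$ for unique sections $h_{ab}$ of $\mathcal K^0$,
and by uniqueness these form a cocycle. Since $(R^1\pi_*\OO_Y)_y=0$,
after refining the cover we have $h_{ab}=h_a-h_b$ with $h_a$ holomorphic.
The forms $\beta_a-dh_a$ glue to a primitive.
\end{proof}

\subsection{Derivations of a symplectic cone}

\begin{defn}
A \emph{graded Poisson algebra} is a Poisson algebra
$B=\bigoplus_{\lambda\in\R_{\ge0}}B_\lambda$ with $B_0=\C$,
$B_\lambda B_\mu\subset B_{\lambda+\mu}$ and
$\{B_\lambda,B_\mu\}\subset B_{\lambda+\mu-2}$. Its \emph{Euler
derivation} $E$ acts on $B_\lambda$ by $\lambda$. We call $\Spec B$ a
\emph{symplectic cone} if it is a symplectic variety whose symplectic
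form induces the bracket.
\end{defn}

A derivation $Z$ of a Poisson algebra is called \emph{Liouville} if
\begin{equation}\label{liouville}
Z\{f,h\}-\{Zf,h\}-\{f,Zh\}=-2\{f,h\}
\end{equation}
for all $f,h$, and \emph{Poisson} if the left side always vanishes. For
the bracket of a symplectic form $\omega$, these conditions say
$\mathcal L_Z\omega=2\omega$ and $\mathcal L_Z\omega=0$ respectively. The
Euler derivation is Liouville, and the Hamiltonian derivations
$\{h,\cdot\}$ are Poisson.

\begin{Lem}\label{ham}
Let $\Spec B$ be a symplectic cone, and let $D$ be a Poisson derivation
of $B$, homogeneous of degree $\delta\in\R$. Then $D=\{h,\cdot\}$ for
some $h\in B_{\delta+2}$.
\end{Lem}

\begin{proof}
Let $\omega$ be the symplectic form. The algebraic $1$-form
$\alpha=\iota_D\omega$ on the smooth locus is closed, and
\[
d(\iota_E\alpha)=\mathcal L_E\alpha=(\delta+2)\alpha .
\]
By normality, $\iota_E\alpha\in B_{\delta+2}$. If $\delta\ne-2$, we take
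$h=\pm\iota_E\alpha/(\delta+2)$.

If $\delta=-2$, then $\iota_E\alpha$ is constant. By
Lemma \ref{poincare} and normality, $\alpha=du$ for a holomorphic
function $u$ near the vertex. The constant $Eu=\iota_E\alpha$ is zero,
because $E$ vanishes at the vertex. So $u$ is constant along the flow of
$-E$, which contracts every point to the vertex. Hence $u$ is constant
and $D=0$.
\end{proof}

\subsection{The orbit count}

\begin{Prop}\label{rigid}
Let $\Spec B$ be a symplectic cone and $A$ a graded Poisson algebra.
Suppose that $\psi_i\colon B\to A$ are isomorphisms of graded vector
spaces such that, for all homogeneous $a,b\in B$,
\[
\lim_{i\to\infty}\psi_i^{-1}(\psi_ia\cdot\psi_ib)=ab,\qquad
\lim_{i\to\infty}\psi_i^{-1}\{\psi_ia,\psi_ib\}=\{a,b\}.
\]
Then $A\simeq B$ as graded Poisson algebras.
\end{Prop}

\begin{proof}
Choose homogeneous generators $b_1,\dots,b_l$ of $B$, of positive degrees
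at most $w$. Choose $N\ge2w+2$ such that the ideal of their relations is
generated in degrees at most $N$. Let $\mathcal P$ be the
finite-dimensional space of all systems of bilinear maps
\[
B_\lambda\times B_\mu\to B_{\lambda+\mu},\qquad
B_\lambda\times B_\mu\to B_{\lambda+\mu-2}\qquad(\lambda+\mu\le N).
\]
The group $G=\prod_{\lambda\le N}\mathrm{GL}(B_\lambda)$ acts on
$\mathcal P$. The product and bracket of $B$ define a point
$p\in\mathcal P$. Those of $A$, transported by $\psi_i$, define points
$p_i$. All the $p_i$ lie in one orbit $O$, and they converge to $p$. The
Lie algebra $\mathfrak g_q$ of the stabilizer of $q\in\mathcal P$
consists of the graded endomorphisms of $B_{\le N}$ which satisfy the
Leibniz rule for both operations of $q$.

Let $D\in\mathfrak g_p$. The relations are generated in degrees at most
$N$, so $D$ extends to a derivation of $B$ of degree $0$. This derivation
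is Poisson, because the left side of \eqref{liouville} for $D$ is a
biderivation which vanishes on pairs of generators. By Lemma \ref{ham},
\[
\dim\mathfrak g_p\le\dim B_2 .
\]

On the other hand, taking the $p_i$-bracket with an element of $B_2$
defines a linear map $B_2\to\mathfrak g_{p_i}$, since $A$ is a Poisson
algebra. For the bracket of $B$, the map $h\mapsto(\{h,b_j\})_j$ is
injective on $B_2$, by non-degeneracy. Injectivity is an open condition,
so for large $i$
\[
\dim\mathfrak g_{p_i}\ge\dim B_2 .
\]
Hence $\dim G\cdot p\ge\dim O$. But $p\in\overline O$, and
$\overline O\setminus O$ is a union of orbits of dimension less than
$\dim O$. Therefore $p\in O$.

We thus have a graded linear isomorphism $B_{\le N}\to A_{\le N}$ which
respects both operations in the range $\lambda+\mu\le N$. By the choice
of $N$, it extends to a homomorphism $\Phi\colon B\to A$ of graded
algebras. This preserves the brackets of generators, and hence all
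brackets.

For $\lambda>N$, the multiplication
$\bigoplus_{0<\mu<\lambda}B_\mu\otimes B_{\lambda-\mu}\to B_\lambda$ is
surjective. Surjectivity is an open condition, so the same holds for the
product transported by $\psi_i$ with $i$ large, and therefore for $A$.
Thus $A_{\le N}$ generates $A$, and $\Phi$ is surjective. It is bijective
because $\dim A_\lambda=\dim B_\lambda$ for all $\lambda$.
\end{proof}

\section{Comparison of $X$ and $W$}\label{sec:XW}

We return to the setting of Section \ref{sec:DS}. By normality, $\sigma$
defines a Poisson bracket on $R$. Since $\sigma$ is parallel,
$|\{f,h\}|\le c\,|df|_g|dh|_g$ for a constant $c$. By
Theorem \ref{DS}\eqref{DSest}, there is then a constant $K'$ such that
\begin{equation}\label{bracket}
\sup_{U_{i+1}}|\{f,h\}|\le K'\rho_i^{-2}\,\sup_{U_i}|f|\,\sup_{U_i}|h|
\end{equation}
for all $i$ and all holomorphic $f,h$ on $U_i$. It follows that
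\begin{equation}\label{filt}
\{F^\lambda,F^\mu\}\subset F^{\lambda+\mu-2}.
\end{equation}
So $A$ is a graded Poisson algebra. The rest of this section makes no
further use of the metric.

\begin{Thm}\label{XW}
Suppose that $W=\Spec A$ is a symplectic cone of dimension $n$. Then the
completed local rings $\widehat R$ and $\widehat\OO_{W,0}$ are isomorphic
as Poisson algebras.
\end{Thm}

\begin{proof}
\emph{Step 1: the filtration defines the $\mm$-adic topology.}
Let $\lambda_1$ be the least positive element of $S$. Since $A_0=\C$, we
have $\mm=F^{\lambda_1}$, and so $\mm^k\subset F^{k\lambda_1}$. Put
$P=\bigcap_\lambda F^\lambda\widehat R$. As $A$ has dimension $n$, there
is $c>0$ such that, for large $k$,
\[
\dim_\C\widehat R/(P+\mm^k\widehat R)\ \ge\ \dim_\C R/F^{k\lambda_1}
=\sum_{\lambda<k\lambda_1}\dim_\C A_\lambda\ \ge\ ck^n .
\]
Thus $\widehat R/P$ has Krull dimension $n$. Since $X$ is normal,
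$\widehat R$ is a domain of dimension $n$, and so $P=0$. By Chevalley's
lemma, each power of $\mm$ contains some $F^\lambda$. In particular,
$\widehat R=\varprojlim R/F^\lambda$.

Lift homogeneous generators of $A$, of degrees $w_1,\dots,w_l>0$, to
$z_1,\dots,z_l\in R$. Let $I_\lambda$ be the ideal generated by the
monomials in the $z_j$ of weight at least $\lambda$. Then
$F^\lambda=I_\lambda+F^\mu$ for all $\mu\ge\lambda$. Ideals of $R$ are
$\mm$-adically closed, so $F^\lambda=I_\lambda$.

\smallskip
\emph{Step 2: some Liouville derivation of $R$ preserves the filtration
and induces $E$ on $A$.}
By Lemma \ref{poincare}, $\sigma=d\theta$ on the smooth locus near $x$.
The vector field $Z$ with $\iota_Z\sigma=2\theta$ satisfies
$\mathcal L_Z\sigma=2\sigma$, and acts on $R$ by normality. So Liouville
derivations of $R$ exist. For any such $Z$, put
\[
\delta(Z)=\min\{0,\ v(Zz_1)-w_1,\ \dots,\ v(Zz_l)-w_l\}.
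\]
Since $S\cap[0,\max_jw_j]$ is finite, $\delta(Z)$ takes only finitely
many values. Choose $Z$ with $\delta=\delta(Z)$ maximal. The Leibniz rule
and the equality $F^\lambda=I_\lambda$ give
$ZF^\lambda\subset F^{\lambda+\delta}$ for all $\lambda$. Hence $Z$
induces a derivation $\bar Z$ of $A$ of degree $\delta$.

Suppose that $\delta<0$. For $f\in F^\lambda$ and $h\in F^\mu$, the right
side of \eqref{liouville} lies in $F^{>\lambda+\mu-2+\delta}$ by
\eqref{filt}. So $\bar Z$ is Poisson. By Lemma \ref{ham},
$\bar Z=\{\bar u,\cdot\}$ with $\bar u\in A_{\delta+2}$. Lift $\bar u$ to
$u\in F^{\delta+2}$. Then $Z'=Z-\{u,\cdot\}$ is Liouville, and
$v(Z'z_j)>w_j+\delta$ for every $j$. This contradicts the maximality of
$\delta$.

Hence $\delta=0$ and $\bar Z$ is Liouville. So $\bar Z-E$ is Poisson of
degree $0$, and equals $\{\bar u,\cdot\}$ for some $\bar u\in A_2$. Lift
$\bar u$ to $u\in F^2$ and replace $Z$ by $Z-\{u,\cdot\}$. Now
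$\bar Z=E$.

\smallskip
\emph{Step 3: diagonalization.}
The operator $Z$ acts on each finite-dimensional filtered space
$R/F^\mu$. On the graded pieces $A_\lambda$, $\lambda<\mu$, it acts by
the pairwise distinct scalars $\lambda$. It is therefore diagonalizable,
and its $\lambda$-eigenspace lies in $F^\lambda/F^\mu$ and maps
isomorphically onto $A_\lambda$. Passing to the limit over $\mu$, we get
\[
\widehat R=\prod_{\lambda\in S}\widehat R_\lambda,\qquad
\widehat R_\lambda:=\ker(Z-\lambda)\xrightarrow{\ \sim\ }A_\lambda .
\]
The Leibniz rule gives
$\widehat R_\lambda\widehat R_\mu\subset\widehat R_{\lambda+\mu}$, and
\eqref{liouville} gives
$\{\widehat R_\lambda,\widehat R_\mu\}\subset\widehat R_{\lambda+\mu-2}$.
So $\widehat R\to\prod_\lambda A_\lambda=\widehat\OO_{W,0}$ is an
isomorphism of Poisson algebras.
\end{proof}

\section{Proof of $W=C$}\label{sec:WC}

The form $\rho_i^{-2}\sigma$ is parallel for the metric $\rho_i^{-2}g$.
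In that metric, its norm and the norm of its inverse are constants
independent of $i$. By Theorem \ref{DS}\eqref{DScone} and the
Arzel\`a--Ascoli theorem, we may pass to a subsequence along which these
forms converge smoothly on compact subsets of $C^{\sm}$. The limit
$\sigma_C$ is a parallel non-degenerate $(2,0)$-form. In particular, it
is closed and holomorphic.

\begin{Lem}\label{cone}
With the form $\sigma_C$, the variety $C=\Spec B$ is a symplectic cone.
The metric $g_C$ is hyperK\"ahler on $C^{\sm}$.
\end{Lem}

\begin{proof}
On a Riemannian cone, $\nabla(\rho\partial_\rho)=\mathrm{id}$. As
$\sigma_C$ is parallel, this gives
$\mathcal L_{\rho\partial_\rho}\sigma_C=2\sigma_C$. For $a\in B_\lambda$
and $b\in B_\mu$, the function $\{a,b\}$ extends holomorphically to $C$
by normality, and is homogeneous of degree $\lambda+\mu-2$. It therefore
lies in $B_{\lambda+\mu-2}$. So $B$ is a graded Poisson algebra, and
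$\sigma_C$ is algebraic, being the inverse of an algebraic bivector.

The form $\sigma_C^{n/2}$ trivializes $K_C$. Its norm is constant and
metric balls in $C$ have finite volume, so it is locally square
integrable. Hence it has no poles on a resolution, and $C$ has canonical
singularities. By \cite[Theorem 1.4]{GKKP}, $\sigma_C$ also extends to
every resolution.

Finally, write $\operatorname{Re}\sigma_C=g_C(Q\,\cdot,\cdot)$. The
endomorphism $Q$ is parallel, invertible and skew-symmetric, and it
anticommutes with the complex structure $I$. Then $J=Q(-Q^2)^{-1/2}$ is a
parallel orthogonal complex structure which anticommutes with $I$. So
$(g_C,I,J,IJ)$ is hyperK\"ahler.
\end{proof}

\begin{Thm}\label{WC}
The graded Poisson algebras $A$ and $B$ are isomorphic. In particular,
$W\simeq C$ is a symplectic cone of dimension $n$.
\end{Thm}

\begin{proof}
Define isomorphisms of graded vector spaces $\psi_i\colon B\to A$ by
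\[
\psi_i(b)=\rho_i^{\lambda}\,s_i(b)\bmod F^{>\lambda}
\qquad(b\in B_\lambda).
\]
Let $a\in B_\lambda$ and $b\in B_\mu$, and put
\[
f_i=s_i(a)s_i(b)\in F^{\lambda+\mu},\qquad
h_i=\rho_i^2\{s_i(a),s_i(b)\}\in F^{\lambda+\mu-2}.
\]
Clearly $f_i\to ab$. The sequence $(h_i)$ is bounded by \eqref{bracket}.
The bracket of the form $\rho_i^{-2}\sigma$ is
$\rho_i^2\{\cdot,\cdot\}$, so every subsequential limit of $(h_i)$ agrees
with $\{a,b\}$ on the smooth locus. Hence $h_i\to\{a,b\}$.

By the definition of $\psi_i$,
\begin{align*}
f_i&\equiv s_i\bigl(\psi_i^{-1}(\psi_ia\cdot\psi_ib)\bigr)
 \pmod{F^{>\lambda+\mu}},\\
h_i&\equiv s_i\bigl(\psi_i^{-1}\{\psi_ia,\psi_ib\}\bigr)
 \pmod{F^{>\lambda+\mu-2}}.
\end{align*}
Lemma \ref{leading} now shows that $\psi_i^{-1}(\psi_ia\cdot\psi_ib)$
tends to $ab$, and that $\psi_i^{-1}\{\psi_ia,\psi_ib\}$ tends to
$\{a,b\}$. (If $\lambda+\mu-2\notin S$, both brackets are zero.) We
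conclude by Lemma \ref{cone} and Proposition \ref{rigid}.
\end{proof}

\section{Proof of the main theorem}\label{sec:end}

\subsection{Symplectic resolutions and smoothings}
The next statement is \cite[Theorem 6.1]{NO}. As there, we follow
Fujiki's idea \cite{Fuj} (see also \cite{Nam01}) of deforming the
resolution in a direction in which no contracted curve survives. We
shorten the argument by choosing one explicit direction which works for
all curves at once.

\begin{Prop}\label{smoothing}
Conditions \textup{(i)} and \textup{(ii)} of Theorem \ref{main} are
equivalent.
\end{Prop}

\begin{proof}
Namikawa \cite[Corollary 2]{Nam06} shows that a smoothable projective
symplectic variety has a projective symplectic resolution. The input from
the minimal model program which he assumes is supplied by \cite{BCHM}.
This gives (ii)$\Rightarrow$(i).

Conversely, let $\pi\colon Y\to\bar X$ be a projective symplectic
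resolution, and write $\sigma$ also for the symplectic form of $Y$. The
class $\ell=c_1(\pi^*L)$ is nef and big. Identify $H^1(Y,T_Y)$ with
$H^{1,1}(Y)$ by means of $\sigma$. Contraction with $\ell$ then becomes a
linear map $\varphi\colon H^{1,1}(Y)\to H^2(Y,\OO_Y)$.

\begin{Claim}
The map $\varphi$ is surjective, and its kernel contains a real class
$\kappa$ such that $\kappa+c\ell$ is a K\"ahler class for some $c\in\R$.
\end{Claim}

Both assertions descend from a finite \'etale Galois cover, by averaging
over the Galois group. By the Beauville--Bogomolov decomposition
\cite{Bea83}, it is therefore enough to prove them when
$Y=Y_0\times Y_1\times\dots\times Y_k$, with $Y_0$ abelian and
$Y_1,\dots,Y_k$ irreducible symplectic. Then $\sigma$, $\ell$ and
$\varphi$ split into components $\sigma_j$, $\ell_j$ and $\varphi_j$, and
each $\ell_j$ is nef and big. The class $\ell_0$ is represented by a
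positive definite constant form, so $\varphi_0$ is surjective by linear
algebra.

For $j\ge1$, the target of $\varphi_j$ is a line, and $\varphi_j$ is a
nonzero multiple of $q_j(\cdot,\ell_j)$, where $q_j$ is the
Beauville--Bogomolov form. Since $\ell_j$ is nef and big, the Fujiki
relation gives $q_j(\ell_j,\ell_j)\ne0$ (see \cite[\S1]{Huy} for both
facts). So $\varphi_j$ is surjective. Moreover, given a K\"ahler class
$\eta_j$ on $Y_j$, there is $a_j\in\R$ with
$\eta_j-a_j\ell_j\in\ker\varphi_j$. The class
$\kappa=\sum_{j\ge1}(\eta_j-a_j\ell_j)$ and any
$c>\max(0,a_1,\dots,a_k)$ prove the claim.

We return to the original $Y$. Its Kuranishi space is smooth, by the
Bogomolov--Tian--Todorov theorem. The locus where $\ell$ remains of type
$(1,1)$ is the zero set of a holomorphic section of the bundle with
fibers $H^2(\OO)$, and the differential of this section at the origin is
$\pm\varphi$. The locus is therefore smooth, with tangent space
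$\ker\varphi$. Map a disc $\Delta$ into it with derivative $\kappa$ at
$0$, and let $f\colon\mathcal Y\to\Delta$ be the induced family. We
shrink $\Delta$ whenever necessary.

The sheaves $R^qf_*\Omega^p_{\mathcal Y/\Delta}$ are locally free and
commute with base change. Hence $\pi^*L$ extends to a line bundle
$\mathcal M$ on $\mathcal Y$, by the exponential sequence, and $\sigma$
extends to a holomorphic family of $2$-forms $\sigma_t$. By Griffiths'
formula, the derivative of $[\sigma_t]\in H^2(Y,\C)$ at $0$ is
$\pm\kappa+[\tau]$ for a holomorphic $2$-form $\tau$. Extend $\tau$ to a
family $\tau_t$ and replace $\sigma_t$ by $\sigma_t-t\tau_t$. The
derivative is now $\pm\kappa$.

By Kawamata--Viehweg vanishing, $H^q(Y,\pi^*L^m)=0$ for $q,m>0$. So the
sections of $\pi^*L^m$ extend, and $\mathcal M^m$ is relatively globally
generated for all large $m$. The same vanishing then holds on every
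fiber, and the sheaves $f_*\mathcal M^m$ are locally free and commute
with base change. We obtain a contraction
\[
\Pi\colon\mathcal Y\to\mathcal X
:=\Proj_\Delta\bigoplus_{m\ge0}f_*\mathcal M^m
\]
onto a flat deformation of $\bar X$. Two consecutive powers of
$\mathcal M$ descend to $\mathcal X$, so $\mathcal M$ descends to a
polarization extending $L$. The set $\Delta'$ of those $t$ for which
$\Pi$ contracts a curve in $\mathcal Y_t$ is analytic in $\Delta$. For
$t\notin\Delta'$, the fiber $\mathcal X_t\simeq\mathcal Y_t$ is smooth.
It thus suffices to show that $\Delta'$ is countable, and hence discrete.

Trivialize $f$ as a smooth fiber bundle. A K\"ahler form on $Y$ in the
class $\kappa+c\ell$ remains positive on the complex tangent lines of
$\mathcal Y_t$ for small $t$. If a curve $\Gamma\subset\mathcal Y_t$ is
contracted, then $\ell\cdot[\Gamma]=0$, and so $\kappa\cdot[\Gamma]>0$.
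The holomorphic function $s\mapsto[\sigma_s]\cdot[\Gamma]$ therefore has
nonzero derivative at $0$. It vanishes at $s=t$, because $\sigma_t$ has
type $(2,0)$ on $\mathcal Y_t$. Since $H_2(Y,\Z)$ is countable, $\Delta'$
lies in a countable union of discrete sets.
\end{proof}

\subsection{Existence and canonicity of the torus action}

\begin{proof}[Proof of Theorem \ref{main}]
The equivalence of (i) and (ii) is Proposition \ref{smoothing}. Assume
(ii), so that the results of Sections \ref{sec:DS}--\ref{sec:WC} apply.

Let $M\subset\R$ be the group generated by $S$. Since $B$ is finitely
generated and $n>0$, it is free of some finite rank $r\ge1$. The grading
of $B$ is an effective action of $T=\Spec\C[M]\simeq(\G_m)^r$ on $C$.
This torus is the complexification of the closure of the Reeb flow. The
embedding
\[
\R_{>0}\hookrightarrow T(\C)=\operatorname{Hom}(M,\C^*),\qquad
t\mapsto(\lambda\mapsto t^\lambda),
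\]
gives the dilations of $g_C$, by the definition of $B_\lambda$. These
contract $C$ to its vertex, so the $T$-action is good. By
Lemma \ref{cone}, $C$ is symplectic, $\sigma_C$ is $T$-homogeneous of
weight $2\in M$, and $g_C$ is hyperK\"ahler.

Theorems \ref{WC} and \ref{XW} give isomorphisms of Poisson algebras
\[
\widehat\OO_{\bar X,x}\simeq\widehat\OO_{W,0}\simeq\widehat\OO_{C,0}.
\]
Analytic germs with isomorphic completed local rings are isomorphic
\cite[Corollary 1.6]{Art}. This proves (a) and (b).

Finally, by Theorem \ref{canon} and the isomorphism above, $B$ is the
associated graded ring of $\widehat\OO_{\bar X,x}$ for the unique
minimizer of the normalized volume with log discrepancy $n$. So the
$\R$-graded algebra $B$ depends only on the analytic germ $(\bar X,x)$.
It determines $C$ and the actions of $T$ and $\R_{>0}$, which proves (c).
\end{proof}

\end{document}
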